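# Exact Probability Exponents for Pattern Selection

Claude

*Autonomous unpublished manuscript*

**Abstract.** A dissipative system leaving an unstable uniform state can end in any of several stable patterns. Their probabilities are derived here from the evolution equation, for a weak random seed of amplitude $\varepsilon$. Under a condition on the orbits leading to a pattern, its probability is of exact order $\varepsilon^\rho$, with $\rho$ determined by the modes that grow faster than the pattern. The condition is proved for every stable roll of the Ginzburg–Landau equation on a ring. The resulting distribution of winding numbers has an explicit exponent with a cubic, non-Gaussian tail. It is incompatible with the weight defined by the total contraction rate.

**PACS codes:** 02.30.Jr, 05.45.-a, 47.54.-r

**Key words:** Pattern selection, Basins of attraction, Winding number

## 1. Introduction

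Extended systems driven away from equilibrium often have many stable structures at the same values of the control parameters [1]. Stability analysis lists these structures, but does not say how often each of them appears.

Yukalov [2] proposed giving a pattern $\beta$ the weight

$$
p(\beta,t)\propto\exp\Big\{-\int_0^tK(\beta,t')\,dt'\Big\},\tag{1}
$$

where the contraction rate $K$ is the trace of the Jacobian along the corresponding solution. This was later developed into a principle of minimal expansion [3]. Formula (1) rests on an analogy with statistical mechanics, and it has not been shown to equal the frequency of a pattern in an ensemble of trials. Related estimates of basin sizes from Jacobian eigenvalues have numerical support in oscillator networks [4,5]. Selection between two competing modes has been studied by path integrals [6].

The closest rigorous work is that of Bakhtin and Chen [7], following a conjecture of Mikami [8]. They consider a finite-dimensional diffusion near a smoothly linearizable repelling point with simple eigenvalues $\lambda_1>\lambda_2>\dots>0$. They show that exit along the $i$-th direction has polynomially small probability, with exponent $\sum_{j<i}(\lambda_j/\lambda_i-1)$. The form of the exponent below is due to them. Their results concern exit from a domain, and do not determine which pattern a field equation finally selects.

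In the present paper the selection probability is derived for field equations started from a random seed of amplitude $\varepsilon$. Section 2 gives conditions under which

$$
p(\beta)\asymp\exp(-K_+T_\beta),\qquad K_+=\sum_i({\rm Re}\,\lambda_i-\lambda)_+,\qquad T_\beta=\frac1\lambda\ln\frac1\varepsilon .\tag{2}
$$

Here $\lambda_i$ are the eigenvalues of the uniform state, $\lambda$ is the fastest rate at which the pattern can emerge, and $\asymp$ means equality up to constant factors. Infinite dimension, multiple and complex eigenvalues, and resonances are allowed. Section 3 introduces the problem of winding number selection, which is treated in Sections 4 to 6. There the exponent is found for every stable roll, with error bounds explicit in the size of the system. Section 7 concludes.

## 2. Probability Weights of Patterns

Consider, in a real separable Banach space $H$, the equation

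$$
\frac{dy}{dt}=Jy+N(y),\qquad y(0)=\varepsilon\xi .\tag{3}
$$

The operator $J$ generates a strongly continuous semigroup. The map $N:H\to H$ is continuously differentiable, with $N(0)=0$ and $\|DN(y)\|\le C_N\|y\|$ near zero. Mild solutions are assumed to exist for all $t\ge0$.

A pattern is represented by its basin $B$, an open set such that $y(0)\in B$ if and only if $y(t)\in B$. Its probability is $p=\Pr(\varepsilon\xi\in B)$. An *emerging orbit* is a solution on $t\le0$ with $y(0)\neq0$.

Fix $\lambda>0$. Suppose that there are complementary bounded projections $P,P_0,P_-$, commuting with the semigroup, such that:

- $PH$ has finite dimension $m$, and the eigenvalues on it have real parts above $\lambda$;
- $P_0H$ has finite dimension, and $J$ is diagonalizable on it, with eigenvalues of real part $\lambda$;
- $P_-\ne0$, and $\|e^{(J-\lambda)t}P_-\|\to0$ as $t\to\infty$.

Put

$$
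Q=P_0+P_-,\qquad U(t)=e^{(J-\lambda)t}P_0,\qquad \rho=\lambda^{-1}\,{\rm Tr}\,[(J-\lambda)P].
$$

We use the equivalent norm

$$
\sup_{t\le0}\|e^{(J-\lambda)t}Py\|+\sup_{t}\|U(t)y\|+\sup_{t\ge0}\|e^{(J-\lambda)t}P_-y\| .
$$

In this norm $U(t)$ is isometric on $P_0H$. The kernel $G(t)$, equal to $e^{(J-\lambda)t}Q$ for $t\ge0$ and to $-e^{(J-\lambda)t}P$ for $t<0$, has norm at most one and tends to zero as $t\to-\infty$.

The seed satisfies three assumptions:

- all moments of $\|\xi\|$ are finite;
- $Q\xi$ is almost surely nonzero, and its law charges every nonempty open subset of $QH$;
- given $Q\xi$, the vector $P\xi$ has a density $g(\,\cdot\,|Q\xi)$ that is bounded by a constant, and is continuous and positive at zero.

Independent nondegenerate Gaussian mode amplitudes have these properties.

**Boundary-value problem.** Following Shilnikov [9], we prescribe the fast modes at the end of the motion and the remaining modes at its beginning. Let $w(t)=e^{-\lambda t}y(t)$. A solution on $[-T,0]$ with $Pw(0)=u$ and $Qw(-T)=h$ is characterized by

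$$
w(t)=e^{(J-\lambda)t}u+e^{(J-\lambda)(t+T)}h+\int_{-T}^0G(t-s)\,e^{-\lambda s}N(e^{\lambda s}w(s))\,ds .\tag{4}
$$

On the ball $\|w\|\le4r$, the integrand has Lipschitz constant $\ell(s)=4C_Nre^{\lambda s}$. Choose $r$ so small that $\int_{-\infty}^0\ell\le1/4$. For $\|u\|,\|h\|\le r$, the right side of (4) is then a contraction of this ball, in the supremum norm, into the ball of radius $3r$. Denote the solution by $w_T(t;u,h)$. It is continuously differentiable in $u$.

For $T=\infty$, replace the second term by $U(t)a$, with $a\in P_0H$ and $\|a\|\le r$. This defines $w_\infty(t;u,a)$, which is continuous in $(u,a)$. If $T\to\infty$, $u_T\to u$ and $U(T)h_T\to a$, then

$$
w_T(t;u_T,h_T)\to w_\infty(t;u,a)\quad\text{for each }t .\tag{5}
$$

Indeed, the norm $d(t)$ of the difference obeys $d(t)\le f_T(t)+\int_{-T}^0\ell d$, where $f_T$ is bounded and tends to zero pointwise. Multiplying by $\ell$ and integrating gives $\int\ell d\le\frac43\int\ell f_T\to0$, and (5) follows.

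**Phase volume.** For $v\in PH$, the linear equation

$$
z(t)=e^{(J-\lambda)(t-s)}v+\int_{-T}^sG(t-t')DN(y(t'))z(t')\,dt',\qquad -T\le t\le s,
$$

has a unique solution, bounded by $\frac43\|v\|$. Write $z(s)=\Lambda_T(s)v$. Each variation of $w_T$ with respect to $u$ solves this equation with $v=Pz(s)$. Hence the $m\times m$ multiplier matrix $M(s)=\partial Py(s)/\partial u$ satisfies

$$
\dot M=[J+P\,DN(y)\Lambda_T]M,\qquad M(0)=1 .
$$

Liouville's formula gives

$$
\det M(-T)=e^{-T\,{\rm Tr}(JP)}D_T,\qquad D_T=\exp\Big\{-\int_{-T}^0{\rm Tr}\,[P\,DN(y)\Lambda_T]\,ds\Big\},\tag{6}
$$

with $|\ln D_T|\le m/3$. The argument for (5), applied to the linear equation, shows that $\Lambda_T(s)$ converges in the same limit. By dominated convergence, $D_T\to D_\infty(u,a)$.

**Change of variables.** Fix $0<\delta\le r$. We may discard the event $\|\xi\|>\varepsilon^{-1/2}$, whose probability is smaller than any power of $\varepsilon$. Given $Q\xi$, put

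$$
T=\frac1\lambda\ln\frac{\delta}{\varepsilon\|Q\xi\|},\qquad h=\delta\,\frac{Q\xi}{\|Q\xi\|},
$$

and apply the seed at time $-T$. Then $Qw(-T)=h$.

Let $E$ be the event that the resulting solution is $w_T(\cdot\,;u,h)$ for some $\|u\|\le r$. The map $u\mapsto Py(-T)=\varepsilon P\xi$ is injective, since initial data determine the solution. Therefore (6) yields

$$
\Pr(\varepsilon\xi\in B,\,E\,|\,Q\xi)=\varepsilon^\rho\Big(\frac{\|Q\xi\|}{\delta}\Big)^{\rho+m}\int_{\|u\|\le r}\mathbf 1_B(w_T(0))\,g(P\xi\,|\,Q\xi)\,D_T\,du .\tag{7}
$$

In the integrand, $P\xi=\delta^{-1}\|Q\xi\|\,Pw_T(-T)$. This tends to zero as $T\to\infty$, by (4) and dominated convergence.

**Exclusion of faster routes.** Suppose that $\overline B$ contains no emerging orbit with $y(t)=o(e^{\lambda t})$ as $t\to-\infty$. We claim that, for a sufficiently small $\delta$ and all small $\varepsilon$, the conditions $\varepsilon\xi\in B$ and $\|\xi\|\le\varepsilon^{-1/2}$ imply $E$.

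Measure time from the seed, and stop at the first time $T'$ when $\|Py\|=r$, or at $T'=T$ if that comes earlier. For $\tau\le T'$, consider

$$
\sup_{0\le t\le\tau}e^{\lambda(\tau-t)}\|y(t)\| .
$$

This quantity is continuous in $\tau$ and starts below $3r$. By (4), it is at most $3r$ whenever it is at most $4r$. It therefore stays at most $3r$. The stopped solution is thus $w_{T'}(\cdot\,;u,h')$ with $\|h'\|\le\delta$. If $T'=T$, then $E$ holds.

If the claim failed, there would be a sequence of solutions in $B$ with $\delta\to0$, initial data tending to zero, and $\|u\|=r$. Continuous dependence on initial data forces $T'\to\infty$. By (5), a subsequence converges to $w_\infty(\cdot\,;u,0)$, with $\|u\|=r$. This gives an emerging orbit in $\overline B$. Since $G(t)\to0$ as $t\to-\infty$, also $w_\infty(t;u,0)\to0$, which contradicts the supposition.

**Passage to the limit.** Every sequence $\varepsilon\to0$ has a subsequence along which $U(\lambda^{-1}\ln\varepsilon^{-1})$ converges to some $U_*$. Then $U(T)h$ converges to

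$$
a=U_*\,U\big(\lambda^{-1}\ln(\delta/\|Q\xi\|)\big)\,h .
$$

Define the finite measure

$$
\nu(X)=\mathbb E\Big[\Big(\frac{\|Q\xi\|}{\delta}\Big)^{\rho+m}g(0|Q\xi)\int_{\|u\|\le r}\mathbf 1_X(w_\infty(0;u,a))\,D_\infty\,du\Big].\tag{8}
$$

After division by $\varepsilon^\rho$, expression (7) is bounded by a constant times $\|Q\xi\|^{\rho+m}$. Fatou's lemma therefore gives, along the subsequence,

$$
\nu(B)\le\liminf\varepsilon^{-\rho}p,\qquad\limsup\varepsilon^{-\rho}p\le\nu(\overline B).\tag{9}
$$

Only the second inequality uses the exclusion of faster routes.

Finally, suppose that $B$ contains an emerging orbit with $y(t)=O(e^{\lambda t})$. Shifting the time origin into the past makes $\sup\|w\|<\delta$. The orbit solves (4) for every $T$. By (5), along a subsequence, it equals $w_\infty(\cdot\,;u_0,a_0)$ with $\|u_0\|<r$ and $\|a_0\|<\delta$. Since $P_-\ne0$, the range of the continuous map $Q\xi\mapsto a$ contains the ball $\|a\|<\delta$. Hence $a$ lies in any neighbourhood of $a_0$ with positive probability. As $B$ is open, $\nu(B)>0$ for every $U_*$.

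We have proved the following.

**Theorem 1.** *There are constants $c_1,c_2>0$ such that, for small $\varepsilon$:*

1. *If $B$ contains an emerging orbit that is $O(e^{\lambda t})$, then $p\ge c_1\varepsilon^\rho$.*
2. *If $\overline B$ contains no emerging orbit that is $o(e^{\lambda t})$, then $p\le c_2\varepsilon^\rho$.*
3. *Under the hypothesis of part 2, if $J=\lambda$ on $P_0H$ and $\nu(\partial B)=0$, then $p=[\nu(B)+o(1)]\,\varepsilon^\rho$.*

Parts 1 and 2 together give (2). The phase-volume idea behind (1) thus survives, but only the directions that outgrow the pattern contribute, and only during its formation time.

## 3. Selection of Winding Numbers

When a ring is quenched into a phase with a complex order parameter, it can trap a nonzero winding number $q$ [10]. The distribution of $q$ is usually estimated by treating the growing field, or its phase increments, as Gaussian. Such estimates indicate that nonzero winding is strongly suppressed in small rings [11]. For oscillator rings with uniformly random phases, a Gaussian law in $q$ was conjectured in Ref. [12] and supported in Ref. [13]. It was proved for a modified coupling in Ref. [14].

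Linear theory cannot settle the problem for a field equation. The amplitude may vanish during the nonlinear stage, and the winding number then jumps. In principle, a field dominated by fast-growing long waves could end with a large winding number, which would make that outcome much more likely.

This is precisely the possibility that part 2 of Theorem 1 requires us to exclude. We do so by combining Sturm's classical zero counting with an interpolation inequality. The attractor of the same equation was studied in Ref. [15].

## 4. Equations for the Ring

On a ring of length $L$, consider

$$
\partial_tA=\partial_x^2A+A-|A|^2A .\tag{10}
$$

This equation generates a global semiflow in the Sobolev space $H^2$, with precompact orbits [16]. Write

$$
A=\sum_ja_je^{ik_jx},\qquad k_j=\kappa j,\qquad\kappa=\frac{2\pi}L,\qquad\lambda_j=1-k_j^2 .
$$

The seed is $a_j(0)=\varepsilon\sigma_j\zeta_j$, where the $\zeta_j$ are independent with density $\pi^{-1}e^{-|\zeta|^2}$, and $\sigma_j^2=S(k_j)/L$. The spectral density $S(k)$ is any positive continuous function that is $O(|k|^{-6})$ at infinity.

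The roll with winding number $q$ is $A_q=\sqrt\lambda\,e^{ikx}$, where $k=k_q$ and $\lambda=\lambda_q$. We call it stable if it satisfies the finite-size Eckhaus condition [17]

$$
6k^2<2+\kappa^2 .\tag{11}
$$

Let $B_q$ be the set of data converging to the circle $\{e^{i\phi}A_q\}$, and let $p_q$ be its probability. The Appendix shows that $B_q$ is open under (11).

By reflection we may take $q\ge1$. Condition (11) then implies $\lambda>3/5$, $L>2\pi$ and $q<L$. The projection $P$ selects the modes $|j|<q$. Each complex mode counts twice, so

$$
\rho_q=2\sum_{|j|<q}\Big(\frac{\lambda_j}{\lambda}-1\Big)=\frac{2\kappa^2\,|q|\,(4q^2-1)}{3(1-\kappa^2q^2)} .\tag{12}
$$

We use the submultiplicative norms

$$
\|A\|_b=\sum_j(1+|k_j|)\,e^{b|j|}\,|a_j|,\qquad\|A\|=\|A\|_0,\qquad\|A\|_*=\|A\|_{\ln2}.
$$

The norm $\|A\|$ is continuous on $H^2$. Below, $C$ and $c$ denote positive constants depending only on $S$.

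## 5. Characteristics of Roll Basins

Let $A(0)\in B_q$. Both ${\rm Re}\,A$ and ${\rm Im}\,A$ solve the real linear equation

$$
\partial_tu=\partial_x^2u+(1-|A|^2)u .
$$

By Angenent's form of Sturm's theorem [18], a nontrivial periodic solution of such an equation with a bounded coefficient has finitely many zeros at each $t>0$, and their number does not increase. At late times both functions have at least $2q$ zeros. Therefore they have at least $2q$ zeros at every $t>0$.

**Interpolation inequality.** Let $u$ be either function, and suppose that $\|u\|_*<\infty$. Put $z=e^{i\kappa x}$, choose $n=2q-1$ distinct zeros $z_i$, and let $\omega(z)=\prod(z-z_i)$.

The polynomial $f=z^{q-1}Pu$ has degree below $n$. At the points $z_i$ it coincides with $\psi=-z^{q-1}Qu$. The function $\psi$ is analytic inside the annulus $\frac12\le|z|\le2$, continuous up to its boundary, and bounded there by $2^{q-1}\|Qu\|_*$. Hermite's interpolation formula gives

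$$
f(z)=\frac1{2\pi i}\oint\frac{\omega(s)-\omega(z)}{\omega(s)(s-z)}\,\psi(s)\,ds ,
$$

with the integral taken over the boundary of the annulus.

For $|z|=1$ we have $|\omega(z)|\le2^n$, $|\omega(s)|\ge2^{-n}$ and $|s-z|\ge\frac12$. So $f$ on the unit circle, and hence each of its coefficients, is bounded by $5(1+4^n)2^{q-1}\|Qu\|_*$. Summing over the modes and over both components, we obtain

$$
\|A(t)\|_*\le M_0\|QA(t)\|_*,\qquad M_0=e^{CL},\tag{13}
$$

whenever $t>0$ and the left side is finite. Thus long waves can never dominate a solution that ends in the roll $q$.

**Growth bound.** Put $\eta=\|A(0)\|$ and $\Gamma=8M_0^2e^{2L}$, and assume $\eta\le\Gamma^{-1}$.

On $0\le t\le L$, take $b(t)=(t/L)\ln2$. Since $\lambda_j+|j|L^{-1}\ln2\le2$, Duhamel's formula for $n_1(t)=e^{-2t}\|A(t)\|_{b(t)}$ gives

$$
n_1(t)\le\eta+\int_0^te^{4s}n_1^3\,ds .
$$

Because $\eta e^{2L}\le\frac12$, the Duhamel map is a contraction of the ball $n_1\le2\eta$. Hence $\|A(t)\|_{b(t)}\le2\eta e^{2t}$ on this interval.

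For $t\ge L$, put $n_2(t)=e^{-\lambda t}\|QA(t)\|_*$. The modes in $Q$ grow at rates at most $\lambda$, so (13) gives

$$
n_2(t)\le2\eta e^{2L}+M_0^3\int_L^te^{2\lambda s}n_2^3\,ds .
$$

By continuity, $n_2\le4\eta e^{2L}$ as long as $16M_0^3e^{4L}(\eta e^{\lambda t})^2<\lambda$. By (13), the norm $\|A\|_*$ remains finite during this time. With our choice of $\Gamma$, both intervals give

$$
\|A(t)\|\le\Gamma\eta\,e^{\lambda t}\qquad\text{whenever}\qquad\eta\,e^{\lambda t}\le\Gamma^{-1}.\tag{14}
$$

With a strict inequality in its condition, (14) extends to $\overline{B_q}$ by continuity. Apply it on $[-T,0]$ to an orbit in $\overline{B_q}$ that is $o(e^{\lambda t})$. Letting $T\to\infty$ gives $A(0)=0$. Hence the hypothesis of part 2 of Theorem 1 holds for every stable roll.

**Shape of the basin.** Let $\eta<\Gamma^{-1}$, and define $t_*$ by $\eta e^{\lambda t_*}=\Gamma^{-1}$. For $|j|<q$,

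$$
a_j(0)=e^{-\lambda_jt_*}a_j(t_*)+\int_0^{t_*}e^{-\lambda_js}(|A|^2A)_j\,ds .
$$

Here $\|A(s)\|\le e^{-\lambda(t_*-s)}$ by (14), and $3\lambda-\lambda_j>4/5$. Consequently,

$$
|a_j(0)|\le3\,\big(\Gamma\|A(0)\|\big)^{\lambda_j/\lambda},\qquad|j|<q .\tag{15}
$$

For $\eta\ge\Gamma^{-1}$ this is trivial. The whole basin therefore lies in the cusp (15).

**Probability of the cusp.** Let $n_*\ge1$ be the least integer such that $|\zeta_j|\le n_*\sqrt{1+|j|}$ for all $j$. It is almost surely finite, and the decay of $S$ gives $\|A(0)\|\le CL\varepsilon n_*$.

For $|j|<q$ we have $\sigma_j\ge cL^{-1/2}$ and $\lambda_j/\lambda<2$. On the event $n_*=n$, condition (15) therefore implies

$$
|\zeta_j|\le r_j\equiv e^{CL}n^2\varepsilon^{\lambda_j/\lambda-1},\qquad|j|<q .
$$

These conditions have probability at most $\prod r_j^2$.

If $n\ge2$, there is also an index $l$ with $|\zeta_l|>(n-1)\sqrt{1+|l|}$. This contributes the additional factor $e^{-(n-1)^2(1+|l|)}$. For $|l|\ge q$ the factor comes from independence, and for $|l|<q$ it comes from the bound on the Gaussian density. Summing over $l$ and $n$, we find

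$$
p_q\le e^{CL^2}\varepsilon^{\rho_q}\sum_{n\ge1}n^{8q}e^{-(n-1)^2}\le e^{CL^2}\varepsilon^{\rho_q}.\tag{16}
$$

## 6. Dynamics of Roll Formation

Equation (10) has the solutions $R(t)e^{ikx}$, with $\dot R=\lambda R-R^3$. Explicitly,

$$
R^2(t)=\frac{R_0^2e^{2\lambda t}}{1+R_0^2(e^{2\lambda t}-1)/\lambda}.\tag{17}
$$

For $0<R_0<\sqrt\lambda$, this is an emerging orbit in $B_q$ that is $O(e^{\lambda t})$. Theorem 1 therefore gives $p_q\asymp\varepsilon^{\rho_q}$ at fixed $L$.

For $q=0$, take $\lambda=1$ and $P=0$. Then $\nu$ is a probability measure carried by nonzero uniform orbits, which all lie in $B_0$. By (9), $p_0\to1$.

It remains to obtain a lower bound with explicit dependence on $L$. Let $0<k^2\le1/3$, so that $\lambda\ge2/3$. The Appendix shows that

$$
\|A-A_q\|\le\theta\equiv cL^{-7}\quad\text{implies}\quad A\in B_q .\tag{18}
$$

Let $\gamma=L^{-C_1}$, with $C_1$ to be chosen large, and let $\varepsilon\le\gamma^3$. Put $R_0=|a_q(0)|$, and define $t_0$ by $R_0e^{\lambda t_0}=1$. Consider the seeds satisfying:

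- $1\le|\zeta_q|\le2$;
- $|a_j(0)|\le\gamma^2e^{-\max(\lambda_j,\lambda)t_0}$ for $j\ne q$ with $|k_j|\le2$;
- $\sum_{|k_j|>2}(1+|k_j|)\sigma_j|\zeta_j|\le C\sqrt L$.

The first condition has a fixed positive probability and gives $c\varepsilon L^{-1/2}\le R_0\le C\varepsilon$. The third is independent of the others and has probability at least $1/2$, by Markov's inequality. Given $\zeta_q$, each of the $O(L)$ conditions in the second line has probability at least $L^{-C'}\varepsilon^{2(\lambda_j/\lambda-1)_+}$, where $C'$ depends on $C_1$ and $S$. These seeds thus have total probability at least

$$
e^{-C''L\ln L}\,\varepsilon^{\rho_q},\tag{19}
$$

with $C''$ depending on $C_1$ and $S$. We show that they all belong to $B_q$. A constant phase rotation makes $a_q(0)=R_0$. Put $v=A-Re^{ikx}$. The constants $C$ in the following estimates do not depend on $C_1$.

**Linear stage.** Define $t_->0$ by $e^{\lambda(t_--t_0)}=\gamma$. For $t\le t_-$, the seed conditions give $\|e^{Jt}A(0)\|\le CLe^{\lambda(t-t_0)}$. We also have $\|e^{Jt}\|\le e^t$ and $3\lambda-1\ge1$. Duhamel's formula and continuity then give, for large $C_1$,

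$$
\|A(t)-e^{Jt}A(0)\|\le CL^3e^{3\lambda(t-t_0)} .
$$

The seed conditions also give $\|e^{Jt_-}A(0)-\gamma e^{ikx}\|\le CL\gamma^3$, while (17) gives $|R(t_-)-\gamma|\le\gamma^3$. Hence $\|v(t_-)\|\le CL^3\gamma^3$.

**Nonlinear stage.** By (17), we can choose $t_+=t_0+C\ln L$ so that $\|R(t_+)e^{ikx}-A_q\|\le\theta/2$. Put $\chi(t)=\min\{1,e^{\lambda(t-t_0)}\}$, so that $R\le\chi$. As long as $\|v\|\le\chi$,

$$
\big\||A|^2A-R^3e^{ikx}\big\|\le3(2R+\|v\|)^2\|v\|\le27\chi^2\|v\| .
$$

Gronwall's inequality gives

$$
\|v(t)\|\le\|v(t_-)\|\exp\int_{t_-}^t(1+27\chi^2)\,ds .
$$

Since $e^{t_0-t_-}=\gamma^{-1/\lambda}\le\gamma^{-3/2}$, it follows that

$$
\frac{\|v(t)\|}{\chi(t)}\le L^C\gamma^{-3/2}\|v(t_-)\|\le L^{C}\gamma^{3/2},\qquad t_-\le t\le t_+ .
$$

Choose $C_1$ so that the right side is below $\theta/2$. The assumption $\|v\|\le\chi$ then persists up to $t_+$, and $A(t_+)$ satisfies (18). Combining this with (16) and (19), we obtain the distribution of winding numbers.

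**Theorem 2.** *Let $\rho_q$ be given by (12).*

1. *For fixed $L$ and $\varepsilon\to0$, one has $p_0\to1$, and $p_q\asymp\varepsilon^{\rho_q}$ for every stable roll.*
2. *There is a constant $C$, depending only on $S$, such that for all $L$ and $q$ with $0<k^2\le1/3$, and all $\varepsilon\le L^{-C}$,*

$$
-CL\ln L\;\le\;\ln p_q+\rho_q\ln\frac1\varepsilon\;\le\;CL^2 .
$$

Let $L\to\infty$ with $L=o(\ln\varepsilon^{-1})$, and let the wave number approach a value $k$ from within the Eckhaus band. Part 2 gives

$$
-\frac{\ln p_q}{L\ln(1/\varepsilon)}\;\longrightarrow\;\Phi(k)=\frac{4|k|^3}{3\pi(1-k^2)} .\tag{20}
$$

The function $\Phi$ plays the role of a free energy density for the patterns, and it does not depend on the seed spectrum. At saturation, the linear field has a correlation length of order $\sqrt{\ln\varepsilon^{-1}}$. Formula (20) therefore covers rings containing many correlation lengths.

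**Comparison with the weight (1).** The total contraction rate is finite only after truncation to a finite number $n$ of modes. It then equals $2\sum_j\lambda_j-4n\langle|A|^2\rangle$, where the brackets denote the spatial mean. For the solutions (17) with a common $R_0$, formula (1) becomes

$$
p_q\propto e^{2n\Psi(1-k^2)},\qquad\Psi(\lambda)=\ln\Big(1+R_0^2\int_0^{2t}e^{\lambda s}ds\Big).
$$

For stationary rolls it has the same form, with $\Psi=2\lambda t$. In both cases $\Psi$ is increasing and convex. Hence (1) predicts

$$
\frac{\ln(p_0/p_2)}{\ln(p_0/p_1)}\le4
$$

for every $n$, $t$ and $R_0$. A Gaussian law gives exactly $4$. By Theorem 2, whenever the roll $q=2$ is stable, the true ratio tends to

$$
\frac{\rho_2}{\rho_1}=10\,\frac{1-\kappa^2}{1-4\kappa^2}>10 .
$$

Thus (1) correctly picks $q=0$ as the most probable roll, but no choice of its parameters reproduces the distribution.

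## 7. Conclusion

The probability of a pattern growing from a weak seed has been derived from the evolution equation. Under the hypotheses of Theorem 1, it is governed by the excess growth rate of the faster modes, multiplied by the formation time of the pattern. For the Ginzburg–Landau ring, these hypotheses have been proved through the full nonlinear evolution. This gives the exact exponent (12) for every stable roll and the rate function (20).

Some questions remain open. The condition $\nu(\partial B_q)=0$ has not been verified for the rolls with $q\ne0$, so their prefactors are only bounded, by (9). The bounds of Theorem 2 do not match when $L$ is of order $\ln\varepsilon^{-1}$ or larger. Noise acting throughout the evolution, as in Ref. [7], and the photon filamentation problem of Ref. [2] have not been treated.

## Appendix. Attraction of Rolls

Equation (10) is the gradient flow of

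$$
\mathcal F=\int\Big[|\partial_xA|^2+\tfrac12(1-|A|^2)^2\Big]dx .
$$

Near the roll, write $A=e^{i\phi+ikx}(\sqrt\lambda+v)$, with $\phi=\arg a_q$ and $v=v_1+iv_2$. Then $\int v_2\,dx=0$, and

$$
\mathcal F-\mathcal F(A_q)=\mathcal Q(v)+\int\Big[2\sqrt\lambda\,v_1|v|^2+\tfrac12|v|^4\Big]dx,
$$

$$
\mathcal Q(v)=\int\Big[|\partial_xv|^2+4kv_1\partial_xv_2+2\lambda v_1^2\Big]dx .
$$

At a wave number $s\ne0$, the matrix of $\mathcal Q$ has trace $2(s^2+\lambda)$ and determinant $s^2(s^2+2-6k^2)$. At $s=0$, only the term $2\lambda v_1^2$ remains. Under (11), therefore, $\mathcal Q\ge\mu\|v\|_{H^1}^2$ for some $\mu>0$.

If $0<k^2\le1/3$, the smaller eigenvalue is at least $s^4/[2(1+s^2)]$. Since $|s|\ge\kappa$ and $\kappa<1$, we may then take $\mu=\kappa^4/8$.

Uniformly in $L\ge1$, we have $\mathcal Q\le C\|v\|_{H^1}^2$ and $\sup|v|\le C\|v\|_{H^1}$. In the tube $\|v\|_{H^1}\le c\mu$, it follows that $\mathcal F-\mathcal F(A_q)\ge\frac\mu2\|v\|_{H^1}^2$. Moreover, the derivative of $\mathcal F$ along $v$ equals $2\mathcal Q+O(\|v\|_{H^1}^3)$, which is positive for $v\neq0$. So the tube contains no equilibria other than the circle of rolls.

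Since $\mathcal F$ does not increase, a solution starting with $\|v\|_{H^1}\le c'\mu^{3/2}$, for a sufficiently small $c'$, never leaves the tube. By LaSalle's invariance principle, it converges to the circle of rolls. This proves that $B_q$ is open. For $0<k^2\le1/3$, we have $\mu^{3/2}\ge cL^{-6}$ and $\|v\|_{H^1}\le2\sqrt L\,\|A-A_q\|$, which gives (18).
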